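# Localization in odd K-theory: all twisted characteristic classes, and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibotaru localized the odd Chern classes of a family of self-adjoint Fredholm operators on Schubert cycles defined by an auxiliary flag. We prove a localization theorem that uses only the kernels. It holds for families twisted by an arbitrary class in $H^3(-;\mathbb Z)$, with any coefficient ring, and it produces every characteristic class exactly once. We also prove a converse: up to replacing an untwisted index class by a multiple, we determine exactly where its degeneracy loci can be placed. This computes the least possible kernel dimension and, when the spectral flow vanishes, the least possible spectral multiplicity.

## 1. Introduction

### 1.1 Setting

Let $\mathcal H$ be a separable infinite-dimensional complex Hilbert space. With the norm topology, put
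$$\mathcal F=\{u\in U(\mathcal H):1+u\text{ is Fredholm}\},\qquad \operatorname{Nul}(u)=\ker(1+u).$$
A self-adjoint Fredholm operator $A$, bounded or not, gives $u=(A-i)(A+i)^{-1}\in\mathcal F$, with $\operatorname{Nul}(u)=\ker A$.

The space $\mathcal F$ is Cibotaru's $\mathscr Lag^-$, and $U(\infty)\to\mathcal F$ is a weak equivalence [C]. So $H^*(\mathcal F;\mathbb Z)=\Lambda(x_1,x_2,\dots)$, where $x_k$ is the transgression of the Chern class $c_k$. We choose signs so that $x_1$ is the winding class of the determinant, that is, the spectral flow. The Chern character is $\operatorname{ch}=\sum_k(-1)^{k-1}x_k/(k-1)!$.

The group $G=PU(\mathcal H)$ acts on $\mathcal F$, on the open sets $\mathcal F_{\le r}=\{\dim\operatorname{Nul}\le r\}$, and on the Grassmannian $\operatorname{Gr}_r$ of $r$-planes in $\mathcal H$. For a principal $G$-bundle $P\to B$, write $\mathcal F(P)$, $\mathcal F_{\le r}(P)$ and $\operatorname{Gr}_r(P)$ for the associated bundles.

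A map $u:X\to\mathcal F(P)$ is a *twisted family*. It amounts to a map $X\to B$ and a section of $\mathcal F(Q)$, where $Q$ is the pulled-back bundle. Its degeneracy loci are
$$\Sigma_r(u)=\{x:\dim\operatorname{Nul}(u_x)\ge r\}.$$
Ordinary families correspond to $B=\mathrm{pt}$. For $B=BG=K(\mathbb Z,3)$, the ring $H^*(\mathcal F(P))$ is the ring of characteristic classes of twisted $K^1$.

### 1.2 Previous results

* Cibotaru [C], building on Nicolaescu [N], proved that $x_k$ is represented by $\{\ker A\cap W\neq0\}$, where $W\subset\mathcal H$ has codimension $k-1$. Products of the $x_k$ are represented by the other Schubert varieties of a flag. This gives his Localization Theorem for smooth, transversal, untwisted families. He obtained a formula in terms of the kernels alone when all kernels have dimension at most $1$, and noted that this hypothesis is topologically obstructed.
* Horie [H] showed that $\Sigma_r$ represents $x_1\cdots x_r$. Using a criterion of Gomi [G], he lifted this class to twisted K-theory with real coefficients; the even analogue is in [AS]. He also showed that if this class vanishes, an untwisted family can be deformed off $\Sigma_r$ over the $r^2$-skeleton.
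* Müller [Mü] showed that if all kernels have dimension at most $r$, then all $(r+1)$-fold products of the $x_k$ vanish.
* Douglas and Kaminker [DK, §5] bounded the least spectral multiplicity of a class in $K^1(X)$ by about $\frac12\dim X$. They asked for a refined estimate based on the topology of $X$.

### 1.3 The localization theorem

For a smooth twisted family $u$ over a manifold $M$, define the *kernel Grassmannian*
$$M_r=\{(x,K):K\subset\operatorname{Nul}(u_x),\ \dim K=r\},\qquad \pi_r:M_r\to M.$$
It maps to $\operatorname{Gr}_r(P)$. In §2 we define a transversality condition, *$r$-regularity*, which every family satisfies after a perturbation. Under this condition $M_r$ is a smooth manifold, and $\pi_r$ is proper and cooriented of codimension $r^2$.

**Theorem A.** *Let $P\to B$ be a principal $G$-bundle over a CW complex with finite skeleta, and take coefficients in any commutative ring. There are unique homomorphisms*
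$$\tau_r:H^j(\operatorname{Gr}_r(P))\to H^{j+r^2}(\mathcal F(P)),\qquad r\ge0,$$
*satisfying (1), and they also satisfy (2)–(5).*

1. **Localization.** *For every $r$-regular family, $u^*\tau_r(c)=\pi_{r!}(c|_{M_r})$.*
2. **Completeness.** *The map $\bigoplus_r\tau_r:\bigoplus_rH^{*-r^2}(\operatorname{Gr}_r(P))\to H^*(\mathcal F(P))$ is an isomorphism.*
3. **Supports.** *The group $H^*(\mathcal F(P),\mathcal F_{\le r-1}(P))$ injects into $H^*(\mathcal F(P))$, with image $\bigoplus_{s\ge r}\operatorname{im}\tau_s$. Hence, for every continuous family over any space $X$, the class $u^*\tau_r(c)$ has a canonical lift to $H^*(X,X\setminus\Sigma_r(u))$.*
4. **Products.** *Let $\operatorname{Fl}_{r,s}$ be the space of orthogonal pairs $(K,K')\in\operatorname{Gr}_r\times\operatorname{Gr}_s$. Let $p,p',q$ be the maps on $\operatorname{Fl}_{r,s}(P)$ sending such a pair to $K$, $K'$, $K\oplus K'$. Then, with a sign depending only on $r$, $s$ and the degrees,*
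$$\tau_r(c)\,\tau_s(c')=\pm\,\tau_{r+s}\big(q_!(p^*c\cdot p'^*c')\big).$$
5. **Untwisted case.** *Let $B=\mathrm{pt}$, and let $h_1,\dots,h_r$ be the Chern roots of the dual tautological bundle on $\operatorname{Gr}_r$. For $I=(i_1<\dots<i_r)$ put $S_I=\det(h_a^{i_b-1})/\det(h_a^{b-1})$. Then $\tau_r(S_I)=x_{i_1}\cdots x_{i_r}$.*

For $r=1$ this gives
$$u^*x_k=\pi_{1!}\big(c_1(\gamma^*)^{k-1}\big),$$
where $\gamma$ is the tautological line on $M_1$. There is no restriction on kernel dimensions.

Cibotaru's theorem follows by applying this to the tautological family on $U(n)$. The class $c_1(\gamma^*)^{k-1}$ is dual to $\{K\subset W\}\subset M_1$. This submanifold projects onto his Schubert variety, diffeomorphically over the top stratum.

For $r\geq1$, the group $G$ acts transitively on $\operatorname{Gr}_r$. The stabilizer maps onto $PU(r)$ with kernel $U(\mathcal H)$, which is contractible [K]. So $\operatorname{Gr}_r(EG)\simeq BPU(r)$, and we obtain the following.

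**Corollary A′.** *The integral characteristic classes of twisted $K^1$ form the group*
$$H^*(K(\mathbb Z,3);\mathbb Z)\ \oplus\ \bigoplus_{r\ge1}H^{*-r^2}(BPU(r);\mathbb Z).$$
*Each is localized by (1), and they multiply by (4).*

In §6 we show that these classes detect arbitrarily large kernels which real classes and cup products miss.

### 1.4 The converse

Let $X$ be a finite simplicial complex and $\alpha\in K^1(X)$. Call a closed set $C\subset X$ a *support* if $\operatorname{ch}\alpha$ vanishes in $H^*(X\setminus C;\mathbb Q)$.

Call a family $D$ of self-adjoint operators *tame* if:

* each $D_x$ has compact resolvent and spectrum unbounded above and below;
* $x\mapsto f(D_x)$ is norm continuous for every $f\in C([-\infty,\infty])$.

This is the class of families used in [DK]. The bounded transform of a tame family is a norm-continuous family of bounded Fredholm operators with the same kernels and index.

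**Theorem B.** *For open sets $O_1,\dots,O_m\subset X$, the following are equivalent.*

1. *Some positive multiple of $\alpha$ is represented by a map $u:X\to\mathcal F$ with $\Sigma_j(u)\subset O_j$ for $1\le j\le m$.*
2. *There are supports $C_1,\dots,C_m$ with $C_1\cap\dots\cap C_j\subset O_j$ for $1\le j\le m$.*
3. *Some positive multiple of $\alpha$ is represented by a tame family $D$ such that, whenever $x\notin O_j$, we have $\dim\ker D_x<j$ and every eigenvalue of $D_x$ has multiplicity at most $j$.*

We use four invariants.

* $\mu(\alpha)$ is the least value of $\max_x\dim\operatorname{Nul}(u_x)$ over all representatives of $\alpha$.
* $\operatorname{mult}(\alpha)$ is the least bound on eigenvalue multiplicities over all tame representatives.
* $\operatorname{cov}(\alpha)$ is the least $r$ such that $X$ is covered by $r+1$ open sets on each of which $\operatorname{ch}\alpha$ vanishes.
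* $\operatorname{cup}(\alpha)$ is the greatest length of a rationally nonzero product of the classes $x_k(\alpha)$.

**Corollary C.**

1. *$\min_{N\ge1}\mu(N\alpha)=\operatorname{cov}(\alpha)$.*
2. *$\min_{N\ge1}\operatorname{mult}(N\alpha)$ equals $\operatorname{cov}(\alpha)$ or $\operatorname{cov}(\alpha)+1$. It equals $\operatorname{cov}(\alpha)+1$ if $x_1(\alpha)=0$.*
3. *$\operatorname{cov}(\alpha)=\operatorname{cup}(\alpha)$ if $X$ is a torus. The same holds if $X$ is connected and rationally formal (for example, compact Kähler) and $x_1(\alpha)=0$.*
4. *There is a class on a closed $15$-manifold for which all integral products of two or more $x_k$ vanish, yet $\operatorname{cov}(\alpha)\ge2$.*

Theorem B concerns untwisted classes. The multiple cannot be omitted: a nonzero torsion class has $\operatorname{cov}=0$ and $\mu\geq1$.

**Credit and novelty.** For $B=\mathrm{pt}$, the decomposition A(2) is the cohomological form of Miller's splitting [Mi], which Crabb made equivariant for compact groups [Cr]. Part A(5) is a flag-free form of the Nicolaescu–Cibotaru formulas. Resolving degeneracy loci by Grassmannians goes back to Porteous, and A(4) has the form of a cohomological Hall product [KS].

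To my knowledge, A(1)–(4) for arbitrary twists and coefficients, Theorem B, and their corollaries are new, except that the implication B(1)⇒(2) is essentially Müller's argument.

**Conventions.** Parameter manifolds are finite-dimensional, have no boundary, and are homotopy equivalent to finite complexes. We use the standard properties of Gysin maps of proper cooriented maps: compatibility with composition, with transverse pull-back and, up to sign, with products.

We orient the space of Hermitian operators by
$$\operatorname{Herm}(\mathbb C^r)=\mathbb R^r\oplus\bigoplus_{a<b}\operatorname{Hom}(\mathbb Ce_b,\mathbb Ce_a).$$
Since $U(r)$ is connected, this orients $\operatorname{Herm}(K)$ for every $r$-dimensional Hilbert space $K$.

## 2. Kernel Grassmannians

We use two smoothing results over finite-dimensional manifolds.

* Every continuous principal bundle for a Banach–Lie group is isomorphic to a smooth one [MW].
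* Every continuous section of a smooth bundle with Banach manifold fibre is homotopic to a smooth section, relative to any closed set near which it is already smooth [W].

Let $Q\to M$ be a smooth principal $G$-bundle and $u$ a smooth section of $\mathcal F(Q)$. Trivialize $Q$ over an open set $O$. A *window* is a smooth, finite-rank, $u$-invariant subbundle $E\subset O\times\mathcal H$ with $\operatorname{Nul}(u_x)\subset E_x$ for all $x$.

Near any point $x_0$, the spectral subspaces of a short arc around $-1$ form a window with $E_{x_0}=\operatorname{Nul}(u_{x_0})$. Near $x_0$ this window lies in every other window, because $1+u$ is invertible on the orthogonal complement of a window.

Write $p_K$ for the orthogonal projection onto $K$. Let $\Omega\subset\operatorname{Gr}_r(E)$ be the open set where $\operatorname{Re}(p_Ku_x|_K)$ is negative definite. On $\Omega$ consider the section
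$$\sigma(u_x,K)=\big(-\operatorname{Im}(p_Ku_x|_K),\ (1-p_K)u_x|_K\big)\in\operatorname{Herm}(K)\oplus\operatorname{Hom}(K,E_x\ominus K).\tag{2.1}$$
It vanishes exactly when $K$ is invariant and $u_x|_K$ is self-adjoint, unitary and negative, that is, when $u_x|_K=-1$. So its zero set is $M_r|_O$.

Call $u$ *$r$-regular* if these sections are transverse to zero. In that case $M_r$ is a manifold of dimension $\dim M-r^2$. The map $\pi_r$ is proper, since $M_r|_O$ is closed in $\operatorname{Gr}_r(E)$. It is cooriented, since the bundle in (2.1) is oriented and the fibres of $\operatorname{Gr}_r(E)\to O$ are complex manifolds.

These notions do not depend on the choices made. Suppose we enlarge $E$ to $E\oplus E'$. At a zero of $\sigma$, this adds $\operatorname{Hom}(K,E'_x)$ to both the source and the target of $d\sigma$. It adds to $d\sigma$ the block $\psi\mapsto(1+u_x)\psi$. This block is a complex-linear isomorphism, so it affects neither transversality nor coorientation. A change of trivialization is locally conjugation by a smooth map to $U(\mathcal H)$, which preserves the whole construction.

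**Lemma 1.** *Every continuous section of $\mathcal F(Q)$ is homotopic to an $r$-regular one, relative to any closed set near which it is already $r$-regular. The same holds within $\mathcal F_{\le m}(Q)$.*

*Proof.* First make the section smooth. Choose a unitarily trivialized spectral window $E$ over $O$, and a bump function $\rho$ supported in $O$ and equal to $1$ near a compact ball. For a small Hermitian matrix $b$, replace $u$ by $u\cdot(e^{i\rho b}\oplus1_{E^\perp})$. Then $E$ is still a window.

At a zero $(g,K)$ of $\sigma$, with $g\in U(E_x)$,
$$\frac{d}{dt}\Big|_{t=0}\sigma(ge^{itb},K)=\big(p_Kb|_K,\ ig(1-p_K)b|_K\big).$$
This is surjective as a function of $b$. By Sard's theorem, almost every small $b$ makes the family $r$-regular over the ball.

Over a compact set, regularity and spectral windows persist under $C^1$-small perturbations. The usual induction over a locally finite collection of balls, missing the given closed set, completes the construction. Small perturbations stay in the open set $\mathcal F_{\le m}(Q)$. ∎

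For a continuous section $u$ and $c\in H^*(\operatorname{Gr}_r(Q))$, deform $u$ to an $r$-regular section and set
$$I(u,c)=\pi_{r!}(c|_{M_r}).$$

**Lemma 2.** *The class $I(u,c)$ is well defined. It is natural under continuous bundle maps $Q'\to Q$ covering continuous maps $M'\to M$.*

*Proof.* By Lemma 1, a homotopy between two $r$-regular sections can be replaced by an $r$-regular section over $M\times\mathbb R$ that is stationary near times $0$ and $1$. By transverse pull-back, its Gysin class restricts at these times to the two classes in question. Hence they are equal.

For naturality, take $u$ to be $r$-regular. Neither side changes under a homotopy of the bundle map. So we may assume that $\varphi:M'\to M$ is smooth and transverse to $\pi_r$. We may also assume that the isomorphism $Q'\cong\varphi^*Q$ is smooth, since it is a section of a smooth bundle with fibre $G$.

The pulled-back family is then $r$-regular, and $M'_r=M'\times_MM_r$ with the induced coorientation. The claim follows by transverse pull-back. ∎

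## 3. Proof of Theorem A(1)–(3)

**Lemma 3.** *Suppose the integral homology of $Y$ is finitely generated in each degree. Suppose a class $t(f)\in H^j(M)$ is assigned to each map $f:M\to Y$ from a parameter manifold, naturally in $M$. Then there is a unique $t\in H^j(Y)$ with $t(f)=f^*t$ for all $f$.*

*Proof.* Naturality applied to $M\times\mathbb R$ gives homotopy invariance, so we may replace $Y$ by a CW approximation. Every finite subcomplex $X\subset Y$ is homotopy equivalent to an open subset of a Euclidean space. The assignment is therefore the same as an element of $\varprojlim_XH^j(X)$.

For large $X$, the map $H_i(X)\to H_i(Y)$ is onto. Its kernel is finitely generated, so it dies in a larger finite subcomplex. Thus the system $\{H_i(X)\}$ is ind-isomorphic to the constant system $H_i(Y)$. By the universal coefficient theorem, $\{H^j(X)\}$ is pro-isomorphic to the constant system $H^j(Y)$. ∎

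Put $Y=\mathcal F(P)$, $Y_r=\mathcal F_{\le r}(P)$ and $Y_{-1}=\emptyset$.

**The strata.** For a unitary $w$, let $d(w)\in[0,\pi]$ be the angular distance from $-1$ to the spectrum of $w$. Let $\mathcal T_r\subset\mathcal F_{\le r}$ consist of the operators
$$u=(-e^{ia})\oplus w\ \text{ on }K\oplus K^\perp,\qquad K\in\operatorname{Gr}_r,\quad a\in\operatorname{Herm}(K),\quad\|a\|<d(w).$$
Here $K$ is the spectral subspace for the $r$ spectral values nearest to $-1$, and a gap separates these from the rest of the spectrum. So $\mathcal T_r$ is open and $G$-invariant, and $(K,a,w)$ depends smoothly on $u$. The stratum $\mathcal F_{\le r}\setminus\mathcal F_{\le r-1}$ is $\{a=0\}$.

The homotopy $w\mapsto\exp(t\log w)$, $0\le t\le 1$, contracts $w$ equivariantly to $1$ without decreasing $d(w)$. It deforms $\mathcal T_r$ onto an open disc bundle in $\operatorname{Herm}(K)$ over $\operatorname{Gr}_r$, keeping $(K,a)$ fixed. Excision and the Thom isomorphism give
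$$\Theta_r:H^j(\operatorname{Gr}_r(P))\xrightarrow{\ \cong\ }H^{j+r^2}(Y_r,Y_{r-1}),\tag{3.1}$$
and likewise in homology.

The open sets $Y_r$ exhaust $Y$, so $H_j(Y,Y_r)=0$ for $j<(r+1)^2$. Since $\operatorname{Gr}_r\simeq BU(r)$ and $B$ has finite skeleta, $\operatorname{Gr}_r(P)$ has finitely generated homology in each degree. Hence so do $Y_r$ and $Y$.

**Part (1).** Given $f:M\to Y$, choose a smooth structure on the pulled-back bundle $Q$, and let $u$ be the corresponding section. Put $t(f)=I(u,c)$, with $c$ pulled back to $\operatorname{Gr}_r(Q)$. By Lemma 2, this is independent of the smooth structure and natural in $M$. Lemma 3 defines $\tau_r(c)$. Uniqueness and linearity follow from Lemmas 1 and 3.

**Parts (2) and (3).** We claim that
$$\tau_r(c)|_{Y_r}\ \text{ is the image of }\Theta_r(c)\text{ in }H^*(Y_r).\tag{3.2}$$
By Lemmas 1 and 3, it suffices to test this on $r$-regular families with values in $Y_r$. For such a family, near $\Sigma_r(u)$ the spaces $K(u_x)$ form a window of rank $r$. In this window (2.1) is $\sin a(u_x)$. So $\pi_r$ embeds $M_r$ as the transverse zero set of $a$, with the matching coorientation. This proves (3.2). In particular, $\tau_s(c)$ vanishes on $Y_{r-1}$ for $s\ge r$.

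We now show by induction on $r$ that $\bigoplus_{s\le r}\tau_s$, followed by restriction, is an isomorphism onto $H^*(Y_r)$. The case $r=-1$ is trivial. The inductive hypothesis makes $H^*(Y_r)\to H^*(Y_{r-1})$ onto. So there is a short exact sequence
$$0\to H^*(Y_r,Y_{r-1})\to H^*(Y_r)\to H^*(Y_{r-1})\to0.$$
By (3.1) and (3.2), $\tau_r$ maps isomorphically onto the left term. This completes the induction.

In each degree $H^*(Y)=H^*(Y_r)$ for large $r$, which gives (2). We have also shown that $H^*(Y)\to H^*(Y_{r-1})$ is onto, with kernel $\bigoplus_{s\ge r}\operatorname{im}\tau_s$. This gives (3). ∎

## 4. Proof of Theorem A(4)

By Lemma 3 it suffices to work with a smooth family $u$ over a manifold $M$. We localize the two factors at different points of the spectrum and then let these points merge.

Let $\varepsilon:M\to[0,1)$ be a smooth function such that the arc $\{-e^{it}:0\le t\le\varepsilon(x)\}$ misses the essential spectrum of $u_x$ for every $x$. Everywhere positive functions of this kind exist. Put
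$$Z(u,\varepsilon)=\{(x,K,K')\in\operatorname{Fl}_{r,s}(Q):\ u_x|_K=-1,\ u_x|_{K'}=-e^{i\varepsilon(x)}\}.$$
Use windows $E$ containing both eigenspaces. Locally, $Z(u,\varepsilon)$ is the zero set of
$$\sigma\big(u_xe^{-i\varepsilon(x)p_{K'}},\,K\oplus K'\big)$$
on an open subset of $\operatorname{Fl}_{r,s}(E)$, a bundle whose fibres are complex manifolds.

The arguments of §2 apply to this section. Enlarging the window adds a block to its derivative, which composes $\psi$ with $1+u_x$ on $K$ and with $1+e^{-i\varepsilon}u_x$ on $K'$. This is again a complex-linear isomorphism. The perturbations of Lemma 1 achieve transversality and do not change the essential spectrum.

After perturbation we therefore obtain a class $z(u,\varepsilon)\in H^*(M)$ by pushing $p^*c\cdot p'^*c'$ forward from $Z(u,\varepsilon)$. As in Lemma 2, it is invariant under homotopies of the pair. In particular $z(u,\varepsilon)=z(u,0)$.

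If $u$ is $(r+s)$-regular, then $Z(u,0)$ is the Grassmann bundle $q$ restricted to $M_{r+s}$. So $z(u,0)$ is the pull-back of $\tau_{r+s}(q_!(p^*c\cdot p'^*c'))$.

Now let $\varepsilon>0$ everywhere. Distinct eigenspaces are orthogonal, so
$$Z(u,\varepsilon)=M_r(u)\times_MM_s(e^{-i\varepsilon}u).\tag{4.1}$$
By Sard's theorem we can make all three spaces regular at once. We check that this fibre product is transverse and compare coorientations.

First consider the model $M=U(m)\times(0,1)$, with $u$ and $\varepsilon$ the two projections. The tangent space of $U(m)$ at $g$ is spanned by conjugation directions and by variations within the eigenspaces of $g$. The image of $d\pi_r$ contains $\partial_\varepsilon$ and all these directions, except possibly the variations within the $(-1)$-eigenspace. Those lie in the image of $d\pi_s$. So (4.1) is transverse in the model.

In the model, $Z$ is connected: it fibres over $\operatorname{Fl}_{r,s}(\mathbb C^m)\times(0,1)$ with fibre $U(m-r-s)$. Hence the two coorientations in (4.1) differ by a constant sign. This sign does not depend on $m$, since both coorientations are independent of the window.

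In general, a trivialized window exhibits the three spaces locally as transverse pull-backs of those in the model. So (4.1) is transverse, with the same sign. Therefore
$$z(u,\varepsilon)=\pm\,u^*\tau_r(c)\cdot(e^{-i\varepsilon}u)^*\tau_s(c').$$
Since $e^{-i\varepsilon}u$ is homotopic to $u$, part (4) follows. ∎

## 5. Proof of Theorem A(5)

It suffices to prove the identity on each $U(n)$, with integer coefficients.

For a smooth map $u:M\to U(n)$ with $M$ closed, use the window $\mathbb C^n$. Pull back the Thom class by $\sigma$ to $H^*(\Omega,\Omega\setminus M_r)$. By excision this defines a class $e(u)\in H^*(M\times\operatorname{Gr}_r(\mathbb C^n))$, natural in $M$. If $u$ is $r$-regular, then $e(u)$ is dual to $M_r$, and so
$$u^*\tau_r(c)=\operatorname{pr}_{M!}\big(e(u)\,c\big).\tag{5.1}$$
The identity map of $U(n)$ is $r$-regular. By naturality, (5.1) holds for every $u$.

Let $M$ be the product of $(S^1)^n$ with the manifold of orthogonal decompositions $\mathbb C^n=L_1\oplus\dots\oplus L_n$ into lines. Let $u=\sum z_jp_{L_j}$ be the Weyl map. It has degree $\pm n!$, so $u^*$ is injective on the torsion-free ring $H^*(U(n))$. Put $h_j=c_1(L_j^*)$, and let $\theta_j$ be the winding class of $z_j$.

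The bundle over $S^1\times M$ clutched by $u$ is a sum of line bundles with first Chern classes $-h_j+\iota\theta_j$, where $\iota$ generates $H^1(S^1)$. Since $\prod(1-h_j)=1$, its total Chern class is $1+\iota\sum_j\theta_j/(1-h_j)$. Thus
$$u^*x_k=\sum_j\theta_jh_j^{k-1}.\tag{5.2}$$

To compute $e(u)$, replace $u$ in the *second* component of (2.1) by
$$v_t=\sum_je^{jt}z_jp_{L_j},\qquad0\le t\le1.$$
For $t>0$ the eigenvalues of $v_t$ are distinct. So the second component vanishes exactly where $K=L_J:=\bigoplus_{j\in J}L_j$ for some $J=\{j_1<\dots<j_r\}$. Inside $\Omega$, the first component then vanishes exactly where $z_j=-1$ for all $j\in J$. All these zeros lie in $M_r$, so the deformation does not change $e(u)$.

At $t=1$, the normal derivative of the second component along $\{K=L_J\}$ is $\psi\mapsto v_1\psi-\psi v_1$, a complex-linear isomorphism. On $\{K=L_J\}$, the first component is the section $\big((-\operatorname{Im}z_{j_a})_a,\,0\big)$ of
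$$\operatorname{Herm}(L_J)=\mathbb R^r\oplus\bigoplus_{a<b}\operatorname{Hom}(L_{j_b},L_{j_a}).$$
The first summand contributes $\theta_{j_1}\cdots\theta_{j_r}$, and the second contributes its Euler class. So (5.1) gives
$$u^*\tau_r(c)=\sum_J\theta_{j_1}\cdots\theta_{j_r}\prod_{a<b}(h_{j_b}-h_{j_a})\ c(h_{j_1},\dots,h_{j_r}).$$
For $c=S_I$ this equals
$$\sum_J\theta_{j_1}\cdots\theta_{j_r}\det\big(h_{j_a}^{i_b-1}\big)=\prod_{b=1}^r\Big(\sum_j\theta_jh_j^{i_b-1}\Big).$$
By (5.2), this is $u^*(x_{i_1}\cdots x_{i_r})$. Theorem A is proved. ∎

## 6. Large kernels detected by torsion

**Proposition 4.** *For every prime power $n=p^j>1$ there is a twisted family $u$ on a closed manifold such that:*

* *every family homotopic to $u$ has a kernel of dimension at least $n$;*
* *all universal real classes $\tau_r(c)$ with $r\ge2$ vanish on $u$;*
* *with any coefficients, all products $u^*\tau_r(c)\cdot u^*\tau_s(c')$ with $r,s\ge1$ vanish.*

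*Proof.* The group $\Gamma=(\mathbb Z/p)^{2j}$ acts projectively and irreducibly on $V=\mathbb C^n$, by tensor products of clock and shift matrices. Taking $\mathcal H=V\otimes\ell^2$ gives a homomorphism $\Gamma\to G$.

Let $Z$ be a product of $2j$ lens spaces $S^{2d+1}/(\mathbb Z/p)$, with $2d+1\ge n^2$. Its universal cover defines a flat $G$-bundle over $S^1\times Z$. Over a point $(z,y)$, let $u$ be multiplication by $z$ on $V\otimes e_1$ and the identity on the orthogonal complement.

This family lies in $\mathcal F_{\le n}$. Write $\operatorname{Herm}(V)=\mathbb R\oplus\operatorname{Herm}_0(V)$, where the second summand is the traceless part. By (3.2),
$$u^*\tau_n(1)=\pm\,\theta\times e(\operatorname{Herm}_0(V)),$$
where $\theta$ generates $H^1(S^1)$ and $e$ is the Euler class of the associated flat bundle on $Z$.

By Schur's lemma, $\operatorname{Herm}_0(V)$ has no nonzero $\Gamma$-fixed vector. So its Euler class mod $p$ is a product of nonzero linear forms in the polynomial part of $H^*(B\Gamma;\mathbb F_p)$, and is nonzero. It has degree $n^2-1<2d+1$, so it remains nonzero on $Z$. The first assertion follows from A(3).

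Over a finite cover, $u$ is untwisted and pulled back from $S^1$. This proves the second assertion. For the third, the families $u$ and $iu$ are homotopic and $\Sigma_1(u)\cap\Sigma_1(iu)=\emptyset$; now apply A(3). ∎

## 7. Proof of Theorem B

### 7.1 Families with one moving eigenvalue

The next lemma is an operator version of Toda's theorem [T] that the generators of $\pi_*(SU)$ come from $\Sigma\mathbb{CP}^\infty$. Write $S^{2k-1}=\mathbb R^{2k-1}\cup\{*\}$, and let $\iota_k$ generate its top cohomology.

**Lemma 5.** *For each $k\ge1$ there is a tame family $D^k$ on $S^{2k-1}$ with $x_k(D^k)=\pm(k-1)!\,\iota_k$. Counted with multiplicity, the spectrum of $D^k_x$ consists of $\mathbb Z+\frac1{k+1}$ and at most one further eigenvalue. There is no further eigenvalue at $x=*$.*

*Proof.* The manifold $S=(\mathbb{CP}^1)^{k-1}$ embeds as a hypersurface in $\mathbb R^{2k-1}$. This follows by induction, since the boundary of a tubular neighbourhood of $S$ in $\mathbb R^{2k+1}$ is $S\times S^2$. Fix a bounded open collar $S\times\mathbb R\subset\mathbb R^{2k-1}$. Let $\ell\to S$ be the external tensor product of the tautological line bundles. Then $\int_Sc_1(\ell^*)^{k-1}=(k-1)!$.

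Let $(e_j)_{j\in\mathbb Z}$ be an orthonormal basis of $\mathcal H$, and put $D_0e_j=(j+\frac1{k+1})e_j$. Let $\mathcal H_0=\mathcal H$. Let $\mathcal H_n$ be the closed span of $\{e_j:j\ge n\}$ if $n>0$, and of $\{e_j:j\le n\}$ if $n<0$.

By Kuiper's theorem, the bundle over $S$ of unitary isomorphisms $\ell_y\oplus\mathcal H_n\to\mathcal H_n$ has contractible fibres. So we can choose norm-continuous unitaries
$$\Phi_{y,\lambda}:\ell_y\oplus\mathcal H\to\mathcal H,\qquad(y,\lambda)\in S\times\mathbb R,$$
in two steps. At each integer $\lambda=n$, choose $\Phi$ equal to the identity on $\mathcal H_n^\perp$. Then interpolate over $[n,n+1]$, keeping it equal to the identity on $(\mathcal H_n+\mathcal H_{n+1})^\perp$.

Define
$$D^k_{y,\lambda}=\Phi_{y,\lambda}(\lambda\oplus D_0)\Phi_{y,\lambda}^*$$
on the collar, and $D^k=D_0$ elsewhere.

For $\lambda\ge n>0$, the operators $D^k_{y,\lambda}$ and $D_0$ agree on $\mathcal H_n^\perp$ and are both at least $n$ on $\mathcal H_n$. Hence, for $f\in C([-\infty,\infty])$,
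$$\|f(D^k_{y,\lambda})-f(D_0)\|\le2\sup_{t\ge n}|f(t)-f(\infty)|.$$
The same argument applies as $\lambda\to-\infty$. So $D^k$ is tame, and its spectrum is as stated.

All kernels have dimension at most $1$, and they occur along $S\times\{0\}$. Nearby, the small eigenvalue is $\lambda$, with eigenline isomorphic to $\ell$. By A(5) and (3.2),
$$\langle x_k(D^k),[S^{2k-1}]\rangle=\pm\int_Sc_1(\ell^*)^{k-1}=\pm(k-1)!.\qquad∎$$

*Remark.* By Bott's theorem, $D^k$ generates $K^1(S^{2k-1})$. Composing with self-maps of the sphere, every class on a sphere has a representative with kernel dimensions at most $1$ and multiplicities at most $2$. No multiple is needed.

For $k\ge3$ this contradicts the criterion announced at the start of §6 in the arXiv version of [DK], by which such a family would be trivial once its spectral flow and a degree-three class vanish.

Fix $n$ with $2n-1\ge\dim X$.

**Lemma 6.** *Let $f_k:X\to S^{2k-1}$, for $1\le k\le n$, satisfy $f_k^*\iota_k=N_kx_k(\alpha)$ rationally, with integers $N_k\ge1$. Put $\nu(x)=\#\{k:f_k(x)\ne*\}$. Then some positive multiple of $\alpha$ has a tame representative $D$ such that $\dim\ker D_x\le\nu(x)$ and all eigenvalues of $D_x$ have multiplicity at most $\nu(x)+1$.*

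*Proof.* Let $\beta_k=f_k^*[D^k]\in K^1(X)$. Rationally, $x_k(\beta_k)$ is a nonzero integer times $x_k(\alpha)$, and $x_l(\beta_k)=0$ for $l\neq k$. The Chern character is injective modulo torsion. Clearing denominators and torsion gives integers $d_k$ and $N\ge1$ with $\sum d_k\beta_k=N\alpha$.

Let $\phi_k$ be a based self-map of $S^{2k-1}$ of degree $d_k$. Then
$$D=\bigoplus_{k=1}^nD^k\circ\phi_k\circ f_k$$
is tame and represents $N\alpha$. The sets $\mathbb Z+\frac1{k+1}$ are pairwise disjoint and do not contain $0$. The spectrum of $D_x$ consists of these sets and at most $\nu(x)$ further eigenvalues. Both bounds follow. ∎

### 7.2 The equivalences

The implication (3)⇒(1) is immediate.

**(1)⇒(2).** By compactness, there is $\varepsilon>0$ such that the arc $\{-e^{it}:|t|\le\varepsilon\}$ has two properties:

* it misses the essential spectrum of every $u_x$;
* it contains fewer than $j$ eigenvalues of $u_x$ whenever $x\notin O_j$.

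Choose distinct $\varepsilon_1,\dots,\varepsilon_m\in(0,\varepsilon)$, and define closed sets
$$C_l=\{x:-e^{i\varepsilon_l}\in\operatorname{spec}u_x\}.$$
A point outside $O_j$ lies in fewer than $j$ of these sets. The family $e^{-i\varepsilon_l}u$ is homotopic to $u$, and it maps $X\setminus C_l$ into the contractible space $\mathcal F_{\le0}$. So each $C_l$ is a support.

**(2)⇒(3).** We place the homogeneous components of $\operatorname{ch}\alpha$ on different sets, using a variant of the covering trick of Kolmogorov and Ostrand [O].

Put $\psi_l=\min(1,\operatorname{dist}(\cdot,C_l)/\delta)$, with $\psi_l=1$ if $C_l$ is empty. Put
$$g_0=0,\qquad g_j=\max(\psi_1,\dots,\psi_j).$$
By compactness we may choose $\delta>0$ so that $g_j=1$ on $X\setminus O_j$ for all $j$.

Choose pairwise disjoint intervals $[a_k,b_k]\subset(0,1)$ and points $t_k\in(a_k,b_k)$, for $1\le k\le n$. Define
$$V_k=\bigcup_{l=1}^m\{g_{l-1}<t_k<g_l\},\qquad F_k=\bigcup_{l=1}^m\{g_{l-1}\le a_k,\ g_l\ge b_k\}.$$
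Then $F_k$ is a compact subset of the open set $V_k$.

The $m$ open pieces of $V_k$ are disjoint, because $g_0\le g_1\le\dots\le g_m$. On the $l$-th piece we have $\psi_l=g_l>0$, so this piece misses $C_l$. Hence $x_k(\alpha)$ vanishes rationally on $V_k$.

Let $x\notin O_j$, so that $g_j(x)=1$. If none of $g_1(x),\dots,g_{j-1}(x)$ lies in $(a_k,b_k)$, then $x\in F_k$: take the first $l$ with $g_l(x)\ge b_k$. Therefore
$$x\notin O_j\quad\Longrightarrow\quad\#\{k:x\notin F_k\}\le j-1.\tag{7.1}$$

After subdividing $X$, choose subcomplexes $F_k'$ with $F_k\subset F_k'\subset V_k$. Then $x_k(\alpha)$ lifts to $H^{2k-1}(X,F_k';\mathbb Q)$.

By Serre's theorem [S], every odd-degree rational cohomology class of a finite complex has a positive multiple that is pulled back from the generator of a sphere. Applied to $X/F'_k$, this gives maps
$$f_k:(X,F_k')\to(S^{2k-1},*),\qquad f_k^*\iota_k=N_kx_k(\alpha).$$
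By (7.1), $\nu(x)\le j-1$ outside $O_j$. Lemma 6 now gives (3). ∎

## 8. Proof of Corollary C

**Part (1).** Apply Theorem B with $O_1=\dots=O_r=X$ and $O_{r+1}=\emptyset$.

**Part (2).** The same choice in B(3) gives the upper bound $\operatorname{cov}(\alpha)+1$. The lower bound $\operatorname{cov}(\alpha)$ follows from $\operatorname{mult}\ge\mu$.

Suppose $x_1(\alpha)=0$, and let $D$ be a tame representative of $N\alpha$ with multiplicities at most $m$. A tame family with zero spectral flow has a continuous nondecreasing enumeration $(\lambda_j(x))_{j\in\mathbb Z}$ of its eigenvalues, counted with multiplicity [DK, §3].

The $m$ open sets $\{\lambda_j<\lambda_{j+1}\}$, for $1\le j\le m$, cover $X$. On the $j$-th set, $D$ is homotopic to the invertible family $D-\frac12(\lambda_j+\lambda_{j+1})$. So $\operatorname{cov}(\alpha)\le m-1$.

**Part (3).** Relative cup products give $\operatorname{cup}\le\operatorname{cov}$. For the reverse inequality, put $r=\operatorname{cup}(\alpha)$. The case $r=0$ is trivial, so assume $r\geq1$.

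Suppose first that $X$ is formal and $x_1(\alpha)=0$. We adapt the argument of Félix and Halperin for the category of formal spaces [FH]. Let $T\subset\prod_{k=2}^nS^{2k-1}$ be the set of points with at most $r$ coordinates different from $*$. It is simply connected, and
$$H^*(T;\mathbb Q)=\Lambda(\iota_2,\dots,\iota_n)/\Lambda^{>r}.$$

The space $T$ is formal. Indeed, pull back rational polynomial forms representing the $\iota_k$ from the spheres. Their $(r+1)$-fold products vanish identically on each coordinate subproduct of $T$. So these forms define a quasi-isomorphism from $H^*(T;\mathbb Q)$ to the forms on the union of the subproducts.

By the definition of $r$, the assignment $\iota_k\mapsto x_k(\alpha)$ is an algebra map $H^*(T;\mathbb Q)\to H^*(X;\mathbb Q)$. Both spaces are formal, so it is induced by a morphism from the minimal model of $T$ to the polynomial forms on $X$. Hence it is induced by a map from $X$ to the rationalization $T_{\mathbb Q}$ [BG].

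The space $T_{\mathbb Q}$ is the telescope of the self-maps of $T$ having degrees $2,3,4,\dots$ on every sphere. Since $X$ is compact, our map factors up to homotopy through a finite stage. This gives $(f_k):X\to T$ with $f_k^*\iota_k=Nx_k(\alpha)$. Take $f_1$ constant. Lemma 6 and part (1) give $\operatorname{cov}(\alpha)\le r$.

Tori are formal, so it remains to treat a torus with $x_1(\alpha)\ne0$. Write $X=S^1\times X'$ so that $x_1(\alpha)$ is a nonzero multiple of the generator of $H^1(S^1)$. Put $\alpha'=\alpha|_{X'}$. Then $x_1(\alpha')=0$. Multiplication by $x_1(\alpha)$ shows that $\operatorname{cup}(\alpha')\le r-1$.

By the formal case, a multiple of $\alpha'$ has a representative with kernel dimensions at most $r-1$. The proof of B(1)⇒(2) then gives supports $C'_1,\dots,C'_{r+1}$ for $\alpha'$ such that each point lies in at most $r-1$ of them. For distinct $z_l\in S^1$, the sets
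$$C_l=(S^1\times C'_l)\cup(\{z_l\}\times X')$$
are supports for $\alpha$. Each point lies in at most $r$ of them. Their complements therefore cover $X$, and $\operatorname{cov}(\alpha)\le r$.

**Part (4).** Let $X$ be the pull-back of the unit tangent bundle of $S^8$ along a degree-one map $S^3\times S^5\to S^8$. Let $a$ and $b$ be the pull-backs of the normalized volume forms of $S^3$ and $S^5$. Let $\alpha$ be the sum of the pull-backs of generators of $K^1(S^3)$ and $K^1(S^5)$.

Then $x_2(\alpha)=\pm[a]$, $x_3(\alpha)=\pm2[b]$, and the other $x_k(\alpha)$ vanish. The Euler class of the sphere bundle is twice a generator, so $x_2(\alpha)x_3(\alpha)=0$ integrally.

Choose a multiple $y$ of a global angular form with $dy=ab$. The Massey product $\langle a,a,b\rangle$ is represented by $\pm ay$. This class is nonzero, since its fibre integral is a nonzero multiple of the volume class of $S^3$. There is no indeterminacy, because $H^7(X;\mathbb R)=0$ and $H^5(X;\mathbb R)=\mathbb R[b]$.

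Suppose $\operatorname{cov}(\alpha)\le1$. Then $a$ and $b$ are exact on each of two open sets covering $X$. Cutting off primitives, we find cohomologous forms $a'$ and $b'$ that vanish on the first and second set, respectively, of a smaller open cover. Then $a'a'=0$ and $a'b'=0$, so the Massey product vanishes. This is a contradiction. ∎

## References

* [AS] M. Atiyah, G. Segal, *Twisted K-theory and cohomology*, arXiv:math/0510674.
* [BG] A. Bousfield, V. Gugenheim, *On PL de Rham theory and rational homotopy type*, Mem. Amer. Math. Soc. 179 (1976).
* [C] D. Cibotaru, *Localization formulae in odd K-theory*, arXiv:0901.2563.
* [Cr] M. Crabb, *On the stable splitting of $U(n)$ and $\Omega U(n)$*, Lecture Notes in Math. 1298 (1987).
* [DK] R. Douglas, J. Kaminker, *Spectral multiplicity and odd K-theory*, arXiv:0801.2815.
* [FH] Y. Félix, S. Halperin, *Rational L.-S. category and its applications*, Trans. Amer. Math. Soc. 273 (1982).
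* [G] K. Gomi, *Mickelsson's twisted K-theory invariant and its generalizations*, preprint.
* [H] K. Horie, *Odd Koschorke classes*, arXiv:2605.24205.
* [K] N. Kuiper, *The homotopy type of the unitary group of Hilbert space*, Topology 3 (1965).
* [KS] M. Kontsevich, Y. Soibelman, *Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants*, Commun. Number Theory Phys. 5 (2011).
* [Mi] H. Miller, *Stable splittings of Stiefel manifolds*, Topology 24 (1985).
* [Mü] E.-M. Müller, *An obstruction to higher-dimensional kernel of Dirac operators*, arXiv:1802.06568.
* [MW] C. Müller, C. Wockel, *Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group*, Adv. Geom. 9 (2009).
* [N] L. Nicolaescu, *Schubert calculus on the Grassmannian of hermitian lagrangian spaces*, Adv. Math. 224 (2010).
* [O] P. Ostrand, *Dimension of metric spaces and Hilbert's problem 13*, Bull. Amer. Math. Soc. 71 (1965).
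* [S] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953).
* [T] H. Toda, *A topological proof of theorems of Bott and Borel–Hirzebruch for homotopy groups of unitary groups*, Mem. Coll. Sci. Univ. Kyoto 32 (1959).
* [W] C. Wockel, *A generalization of Steenrod's approximation theorem*, Arch. Math. (Brno) 45 (2009).
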